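\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Conventions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}

\title[Fano compactifications and irregularities]{Fano compactifications with trivial log canonical divisors via irregularities of boundary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

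\begin{document}

\begin{abstract}
M.\,Nagaoka proved that exactly $14$ deformation classes of smooth Fano $3$-folds with $B_2=2$ contain a compactification of a contractible affine $3$-fold with trivial log canonical divisor. We give a short proof of this theorem. The other $22$ classes are ruled out by bounding the Hodge number $h^{1,2}$ in terms of the irregularities of the two boundary divisors, or by the divisibility of the canonical class. In each of the $14$ classes we write down a compactification of $\A^3$ in coordinates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties in this article are defined over $\C$. The study of compactifications of $\A^n$ with second Betti number $B_2=1$ goes back to a question of F.\,Hirzebruch \cite{Hir}. For projective $3$-folds it was settled by M.\,Furushima, N.\,Nakayama, Th.\,Peternell and M.\,Schneider (see \cite{Fur, PS} and the references there). T.\,Kishimoto \cite{Kis} went on to the case $B_2=2$, allowing any contractible affine $3$-fold in place of $\A^3$.

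\begin{prob}\label{pr:main}
Let $V$ be a smooth Fano $3$-fold with $B_2(V)=2$, and let $D_1, D_2 \subset V$ be prime divisors such that $U \coloneqq V \setminus (D_1 \cup D_2)$ is affine and contractible. Which triplets $(V, D_1 \cup D_2, U)$ arise in this way?
\end{prob}

Kishimoto treated the case where $K_V+D_1+D_2$ is not nef. M.\,Nagaoka \cite{Nag1} considered the condition
\[
(\dagger) \colon K_V+D_1+D_2 \sim 0.
\]
Following him, we speak of a \emph{triplet with $(\dagger)$} when a triplet in Problem \ref{pr:main} satisfies this condition. Our purpose is to give a simpler proof of his main result.

\begin{thm}[{cf.\ \cite[Theorem 1.1]{Nag1}}]\label{thm:main}
\begin{enumerate} \item[]
\item[\textup{(1)}] For every triplet $(V, D_1 \cup D_2, U)$ with $(\dagger)$, the $3$-fold $V$ appears in the following list, which makes up $14$ deformation classes.
\begin{enumerate}
\item[\textup{(A)}] $V$ is imprimitive, and is obtained by blowing up
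\begin{enumerate}
\item[\textup{(A1)}] a smooth elliptic curve of degree $3$ or $4$ in $\P^3$,
\item[\textup{(A2)}] a smooth rational curve of degree at most $4$ in $\P^3$,
\item[\textup{(A3)}] a smooth rational curve of degree at most $4$ in the smooth quadric $Q^3$, or
\item[\textup{(A4)}] a smooth rational curve of degree at most $3$ in the quintic del Pezzo $3$-fold $V_5$.
\end{enumerate}
\item[\textup{(B)}] $V$ is primitive, and is isomorphic to
\begin{enumerate}
\item[\textup{(B1)}] a divisor of bidegree $(1,2)$ in $\P^2 \times \P^2$,
\item[\textup{(B2)}] $\P^1 \times \P^2$, or
\item[\textup{(B3)}] $\P_{\P^2}(\cO \oplus \cO(2))$.
\end{enumerate}
\end{enumerate}
\item[\textup{(2)}] Each of these $14$ classes contains the $3$-fold $V$ of some triplet with $(\dagger)$. The triplet can be chosen so that $U \cong \A^3$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:numbers}
In \cite[Table 2]{MM1} the Fano $3$-folds in the list have the following numbers, arranged in type (A) by increasing degree of the curve. Nos.\,22 and 26 have two descriptions each.
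\[
\begin{array}{c|c|c|c|c|c|c}
\textup{(A1)}&\textup{(A2)}&\textup{(A3)}&\textup{(A4)}&\textup{(B1)}&\textup{(B2)}&\textup{(B3)}\\ \hline
28, 25& 33, 30, 27, 22& 31, 29, 26, 21& 26, 22, 20& 24&34&36
\end{array}
\]
\end{rem}

The proof of (1) in \cite{Nag1} expresses $B_3(V)$ through the Euler numbers of $D_1$, $D_2$ and $D_1 \cap D_2$, and tests the result against the Mori--Mukai table. These Euler numbers depend on the singularities of the boundary. For that reason the proof needs the classification of normal and non-normal Gorenstein del Pezzo surfaces, their configurations of lines, local fundamental groups, and the classification for $B_2=1$.

We keep the comparison with the table, but replace the Euler numbers by a birational invariant. Write $q(S)$ for the irregularity of a resolution of a surface $S$. A general theorem of P.\,Deligne gives
\begin{equation}\label{eq:key}
h^{1,2}(V) \leq q(D_1)+q(D_2).
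\end{equation}
The right-hand side is estimated by the Riemann--Roch theorem and by projection from a point. None of the four tools just listed is needed, and we never determine the shape of $D_1 \cap D_2$. Comparing $H^3(V)$ with the cohomology of the boundary is an old device in this subject (see \cite{PS}). Deligne's theorem is also applied to compactifications of contractible varieties in \cite[\S 2]{LR}, where it yields $h^{p,0}=0$ for $p>0$.

For (2), the paper \cite{Nag1} relies on the Kaliman--Zaidenberg theorem on the topology of affine modifications \cite{KZ} and on Kaliman's characterization of $\A^3$ \cite{Kal}. Our examples of type (A) are again affine modifications, as in \cite{Kis, Nag1}, and those of type (B) are taken or adapted from \cite[\S 5]{Nag1}. We choose them so that three coordinates on $U$ can be written down, which makes both theorems unnecessary. The last sentence of (2) is not part of \cite[Theorem 1.1]{Nag1}. It is proved in \cite{Nag1} for type (B) and No.\,31, and for (A1) and (A2) it is contained in \cite{Nag2}, which classifies all triplets of those two types.

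In \S\ref{sec:pre} we prove two lemmas on surfaces and state the results that we quote. The inequality \eqref{eq:key} is derived in \S\ref{sec:boundary}. Theorem \ref{thm:main} (2) is proved in \S\ref{sec:constA}--\ref{sec:constB}, and Theorem \ref{thm:main} (1) in \S\ref{sec:impri}--\ref{sec:pri}.

\begin{NaC}
Fano $3$-folds are smooth, and ``No.'' refers to \cite[Table 2]{MM1}. A Fano $3$-fold is \emph{imprimitive} if it is the blow-up of a Fano $3$-fold along a smooth irreducible curve, and \emph{primitive} otherwise. Surfaces are irreducible and reduced, but need not be normal.
\begin{itemize}
\item $q(S) \coloneqq h^1(\wt S, \cO_{\wt S})=\frac12 B_1(\wt S)$, for any resolution $\wt S$ of a projective surface $S$.
\item $p_a(C)$: the genus of a smooth projective curve $C$.
\item $Q^3$: the smooth quadric in $\P^4$.
\item $V_d$ $(1 \leq d \leq 5)$: a Fano $3$-fold whose Picard group is generated by a class $\cO(1)$ with $-K \sim \cO(2)$ and $\cO(1)^3=d$.
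\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:pre}

\subsection{Irregularities of Gorenstein surfaces}

The first lemma is a form of the familiar bound of the irregularity by the sectional genus.

\begin{lem}\label{lem:genus}
Let $S$ be a projective Gorenstein surface and $L$ a nef and big Cartier divisor on $S$ with $(K_S \cdot L)<0$. Then
\[
2q(S)-2 \leq ((K_S+L) \cdot L).
\]
In particular, $q(S) \leq 1$ if $-K_S$ is nef and big.
\end{lem}

\begin{proof}
Let $\wt S \to S$ be a resolution and $M$ the pullback of $L$. The canonical divisor of the normalization of $S$ is the pullback of $K_S$ minus the conductor, which is effective. As $M$ is nef and is trivial on exceptional curves, we get $(K_{\wt S} \cdot M) \leq (K_S \cdot L)<0$. Thus $K_{\wt S}$ is not effective, and $\chi(\cO_{\wt S})=1-q(S)$. The Kawamata--Viehweg vanishing theorem and the Riemann--Roch theorem give
\[
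0 \leq h^0(K_{\wt S}+M)=1-q(S)+\tfrac12((K_{\wt S}+M) \cdot M) \leq 1-q(S)+\tfrac12((K_S+L) \cdot L).
\]
For the last assertion take $L=-K_S$.
\end{proof}

The next lemma combines del Pezzo's classical projection argument with the observation on embedding dimensions made in \cite[Lemma 2.2]{Nag1}. For normal surfaces, compare \cite{HW}.

\begin{lem}\label{lem:cone}
Let $S \subset \P^d$ be a non-degenerate surface of degree $d \geq 3$ which is isomorphic to a divisor in a smooth $3$-fold and satisfies $\omega_S \cong \cO_S(-1)$. If $q(S)>0$, then $d=3$ and $S$ is a cone over a plane cubic.
\end{lem}

\begin{proof}
If $S$ were smooth, the Kodaira vanishing theorem would give $q(S)=0$. So there is a point $p \in S$ with $\mult_p S \geq 2$. Let $\pi$ be the projection of $S$ from $p$. The closure $Z \subset \P^{d-1}$ of its image is irreducible and non-degenerate.

Assume that $Z$ is a surface. A non-degenerate surface in $\P^{d-1}$ has degree at least $d-2$, and it is rational if equality holds \cite{EH}. Since
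\[
\deg \pi \cdot \deg Z=d-\mult_p S \leq d-2,
\]
the map $\pi$ is birational and $Z$ is rational, contrary to $q(S)>0$.

Therefore $Z$ is a curve, and $S$ is the cone over $Z$ with vertex $p$. The rulings span $\P^d$, so the Zariski tangent space of $S$ at $p$ has dimension $d$. As $S$ lies in a smooth $3$-fold, we have $d=3$.
\end{proof}

\subsection{Cohomology of complements}

\begin{thm}[{\cite[Corollaire 8.2.8]{Del}}]\label{thm:Deligne}
Let $D_1, \dots, D_n$ be prime divisors on a smooth projective variety $X$, with resolutions $\wt D_i \to D_i$. For every $k$, the Gysin maps and the restriction map form an exact sequence
\[
\bigoplus_{i} H^{k-2}(\wt D_i, \Q) \longrightarrow H^k(X, \Q) \longrightarrow H^k\Bigl(X \setminus \bigcup_i D_i, \Q\Bigr).
\]
\end{thm}

\subsection{Fano 3-folds}\label{sec:Fano}

We recall from \cite[\S\S 3.2, 3.3 and 12.2]{IP} that $h^{1,2}(V_d)=21, 10, 5, 2, 0$ for $d=1, \dots, 5$ respectively, and that $\cO(1)$ embeds $V_d$ in $\P^{d+1}$ when $d \geq 3$. A smooth $3$-fold cut out of $\Gr(2,5) \subset \P^9$ by three hyperplanes is $V_5$. From the classification of S.\,Mori and S.\,Mukai we use Remark \ref{rem:numbers} and the following data.

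\begin{thm}[{\cite[Table 2]{MM1}, \cite[Theorem 5.1]{MM2}}]\label{thm:MM}
Let $V$ be a Fano $3$-fold with $B_2(V)=2$. Then $V$ lies in one of $36$ deformation classes, and the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $V$ is imprimitive, then it is the blow-up of $\P^3$, $Q^3$ or some $V_d$ along a smooth irreducible curve.
\item[\textup{(2)}] The classes with $h^{1,2}=0$ are Nos.\,20--22, 24, 26, 27 and 29--36. In Nos.\,32 and 35, $K_V$ is divisible by $2$ in $\Pic V$. The members of the other twelve are as described in \textup{(A2)--(A4)} and \textup{(B1)--(B3)}.
\item[\textup{(3)}] If $h^{1,2}(V)=1$, then $(-K_V)^3 \geq 20$.
\item[\textup{(4)}] The primitive classes with $h^{1,2}>0$ are
\[
\begin{array}{c|cccc}
\textup{No.}&2&6&8&18\\ \hline
(-K_V)^3&6&12&14&24\\
h^{1,2}(V)&20&9&9&2
\end{array}
\]
\item[\textup{(5)}] In No.\,18, $V$ is a double cover of $\P^1 \times \P^2$ branched along a divisor of bidegree $(2,2)$, and the pullbacks of $\cO(1,0)$ and $\cO(0,1)$ form a basis of $\Pic V$.
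\end{enumerate}
\end{thm}

\section{Boundary divisors}\label{sec:boundary}

The contractibility of $U$ enters the proof of Theorem \ref{thm:main} (1) only through the following lemma. Its first part is well known (cf.\ \cite[Lemma 2.1]{Kis}).

\begin{lem}\label{lem:key}
Let $(V, D_1 \cup D_2, U)$ be a triplet as in Problem \ref{pr:main}. Then
\begin{enumerate}
\item[\textup{(1)}] the classes of $D_1$ and $D_2$ form a basis of $\Pic V$, and
\item[\textup{(2)}] $h^{1,2}(V) \leq q(D_1)+q(D_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V$ is Fano, $H^i(V, \cO_V)=0$ for $i>0$. Hence $\Pic V=H^2(V, \Z)$ and $B_3(V)=2h^{1,2}(V)$.

(1) As $H^1(U, \Z)=H^2(U, \Z)=0$, the map $H_4(D_1 \cup D_2, \Z) \cong H^2(V, U; \Z) \to H^2(V, \Z)$ is bijective. Its source is freely generated by the fundamental classes of the components.

(2) As $H^3(U, \Q)=0$, Theorem \ref{thm:Deligne} shows that $H^3(V, \Q)$ is a quotient of $H^1(\wt D_1, \Q) \oplus H^1(\wt D_2, \Q)$, which has dimension $2q(D_1)+2q(D_2)$.
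\end{proof}

\begin{prop}\label{prop:zero}
Let $(V, D_1 \cup D_2, U)$ be a triplet with $(\dagger)$. If $h^{1,2}(V)=0$, then $V$ is of one of the types \textup{(A2)--(A4)} and \textup{(B1)--(B3)}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:key} (1), the class $-K_V \sim D_1+D_2$ is not divisible by $2$. Now apply Theorem \ref{thm:MM} (2).
\end{proof}

\section{Examples of type (A)}\label{sec:constA}

\subsection{Affine charts}\label{sec:charts}

Let $W$ be $\P^3$, $Q^3$ or $V_5$, with Fano index $r=4$, $3$ or $2$ respectively. We fix a copy of $\A^3$ in $W$. These copies are well known (cf.\ \cite{Fur}), and our equations for $V_5$ are modelled on those of \cite{MU}. Put
\[
\begin{aligned}
F_1&=x_0x_4-x_1x_3+x_2^2, & F_2&=x_0x_5-x_1x_4+x_2x_3,\\
F_3&=x_0x_6-x_2x_4+x_3^2, & F_4&=x_1x_6-x_2x_5+x_3x_4,\\
F_5&=x_2x_6-x_3x_5+x_4^2.
\end{aligned}
\]
Using the coordinates $x_0, \dots, x_n$ on $\P^n$, we take
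\[
Q^3=\{F_1=0\} \subset \P^4, \qquad V_5=\{F_1=\dots=F_5=0\} \subset \P^6.
\]

Let us check that the second scheme is indeed $V_5$. The $F_k$ are the Pl\"ucker relations after the substitution $p_{ij}=x_{i+j-1}$ for $0 \leq i<j \leq 4$. So the scheme is a section of $\Gr(2,5)$ by three hyperplanes, and it is enough to see that its tangent spaces have dimension at most $3$. The locus where this fails is closed and is stable under the $\C^*$-action $x_i \mapsto t^ix_i$. If non-empty, it contains a fixed point, that is, a coordinate point $e_i$. Only $e_0, e_1, e_5, e_6$ satisfy the equations. The differentials of $F_1, F_2, F_3$ are independent at $e_0$, and those of $F_1, F_2, F_4$ are independent at $e_1$. The symmetry $x_i \leftrightarrow x_{6-i}$ takes care of $e_5$ and $e_6$.

In all three cases $S_1 \coloneqq W \cap \{x_0=0\}$ is a prime divisor, because its class generates $\Pic W$. Set $x_0=1$ and $(x,y,z)=(x_1,x_2,x_3)$. The coordinates $x_4, x_5, x_6$, as far as they occur, are given by
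\[
x_4=xz-y^2, \qquad x_5=xx_4-yz, \qquad x_6=yx_4-z^2.
\]
Thus $(x,y,z)$ is a closed embedding of the $3$-fold $W \setminus S_1$ into $\A^3$, and so $W \setminus S_1=\A^3_{(x,y,z)}$.

\subsection{Affine modifications along cylinders}

\begin{lem}\label{lem:const}
Let $f, g \in \C[x,y,z]$, and let $S_2$ and $C$ be the closures in $W$ of $\{f=0\}$ and $\{f=g=0\}$. Assume the following.
\begin{enumerate}
\item[\textup{(I)}] $f$ is irreducible, and its homogeneous part of highest degree is $\pm x^{r-1}$, $\pm y^{r-1}$ or $\pm z^{r-1}$.
\item[\textup{(II)}] There are $u, v$ such that $\C[x,y,z]=\C[u,v,g]$ and $f \in \C[u,v]$.
\item[\textup{(III)}] $C$ is smooth, and is cut out in $W$ as a scheme by forms of degree $r-1$.
\end{enumerate}
Let $\varphi \colon V \to W$ be the blow-up along $C$, and $D_i$ the strict transform of $S_i$. Then $U \coloneqq V \setminus (D_1 \cup D_2)$ is isomorphic to $\A^3$, and $(V, D_1 \cup D_2, U)$ is a triplet with $(\dagger)$.
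\end{lem}

\begin{proof}
By (I) and (II), the ideal $(f,g)$ is prime and $C$ is an irreducible curve. Hence $B_2(V)=2$. Let $H=\varphi^*\cO_W(1)$ and let $E$ be the exceptional divisor. The forms in (III) embed $V$ in some $W \times \P^n$ so that $\cO(0,1)$ restricts to $(r-1)H-E$. Then $-K_V \sim rH-E$ is the restriction of $\cO(1,1)$, and $V$ is Fano.

None of $x_1, x_2, x_3$ vanishes identically on $S_1$. By (I), neither does the homogenization of $f$, and so $S_2 \in |\cO_W(r-1)|$. By (II), $S_2 \setminus S_1 \cong (C \setminus S_1) \times \A^1$ is smooth. Therefore $D_1=\varphi^*S_1 \sim H$ and $D_2 \sim (r-1)H-E$, which gives $(\dagger)$.

Finally, $V \setminus D_1=\{w_0g=w_1f\} \subset \A^3 \times \P^1_{[w_0:w_1]}$, and $D_2$ is given there by $w_0=0$. Hence
\[
U=\{g=wf(u,v)\} \subset \A^4_{(u,v,g,w)}.
\]
This is the graph of a function on $\A^3_{(u,v,w)}$.
\end{proof}

\subsection{The types (A1)--(A4)}

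\begin{prop}\label{prop:constA}
For each of the types \textup{(A1)--(A4)} and each degree allowed in it, there is a triplet with $(\dagger)$ such that $U \cong \A^3$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:const} to the following data. The last column parametrizes $C \setminus S_1$, by the plane curve $y^2=x^3-x$ in the first two rows and by $t \in \A^1$ in the others.
{\small
\[
\begin{array}{c|c|l|l|c|l}
\text{type}&\deg C&f&g&(u,v)&C\\ \hline
\text{(A1)}&3&y^2-x^3+x&z&(x,y)&[1:x:y:0]\\
&4&y^2-x^3+x&z-x^2&(x,y)&[1:x:y:x^2]\\ \hline
\text{(A2)}&1&y-z^3&z&(x,f)&[1:t:0:0]\\
&2&y-x^2-z^3&z&(x,f)&[1:t:t^2:0]\\
&3&y-x^3&z-x^2&(x,y)&[1:t:t^3:t^2]\\
&4&y-x^3&z-x^4&(x,y)&[1:t:t^3:t^4]\\ \hline
\text{(A3)}&1&y-z^2&z&(x,f)&[1:t:0:0:0]\\
&2&x-z^2&z&(y,f)&[1:0:t:0:-t^2]\\
&3&y-x^2&z-x^3&(x,y)&[1:t:t^2:t^3:0]\\
&4&y-x^2&z-2x^3&(x,y)&[1:t:t^2:2t^3:t^4]\\ \hline
\text{(A4)}&1&y&z&(x,y)&[1:t:0:0:0:0:0]\\
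&2&x&y&(x,z)&[1:0:0:t:0:0:-t^2]\\
&3&x&z&(x,y)&[1:0:t:0:-t^2:0:-t^3]
\end{array}
\]
}%
Conditions (I) and (II) can be read off from the table, so only (III) remains.

In (A1), $C$ is an elliptic curve embedded by $|3o|$ or $|4o|$, where $o$ is the point at infinity. It is a plane cubic or a complete intersection of two quadrics, and hence is cut out by cubics.

The quartic in (A2) is a smooth curve of bidegree $(1,3)$ on the quadric $\{x_0x_3=x_1x_2\} \cong \P^1 \times \P^1$. It is cut out by cubics, because $\cO(2,0)$ is globally generated and every section of $\cO(3,3)$ comes from a cubic form.

All the other curves are rational normal curves in their linear spans. They are cut out by quadrics, which settles (A2) and (A3). In (A4) we need $C$ to be the scheme-theoretic intersection of $V_5$ with the span of $C$. This is clear for the line. On the span of the conic, $F_3$ restricts to the equation $x_0x_6+x_3^2$ of $C$. On the span of the twisted cubic, $F_1, F_3, F_5$ restrict to $x_0x_4+x_2^2$, $x_0x_6-x_2x_4$, $x_2x_6+x_4^2$, which generate the ideal of $C$.
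\end{proof}

\section{Examples of type (B)}\label{sec:constB}

Up to the names of the coordinates, the divisors below for (B1) and (B2) belong to the families in \cite[\S 5.3]{Nag1}. Those for (B3) are a variant of the ones in \cite[\S 5.2]{Nag1}.

\begin{prop}\label{prop:constB}
For each of the types \textup{(B1)--(B3)}, there is a triplet with $(\dagger)$ such that $U \cong \A^3$.
\end{prop}

\begin{proof}
Let $T=(\C^*)^2$ act on variables $y=(y_0,y_1,y_2)$ with weight $(0,1)$. Take further variables $x=(x_0,x_1,x_2)$ in (B1), and $x=(x_0,x_1)$ in (B2) and (B3). Each $x_i$ has weight $(1,0)$, except that $x_1$ has weight $(1,2)$ in (B3). Put
\[
Y=\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\} \subset \A^6
\]
in (B1), and $Y=\A^5$ otherwise. Then $V \coloneqq (Y \cap \{x \neq 0,\ y \neq 0\})/T$ is a $\P^1$-bundle over $\P^2_{[y_0:y_1:y_2]}$, and it is a Fano $3$-fold of the required type. Define $D_i=\{s_i=0\} \subset V$ as follows.
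\[
\begin{array}{c|l|l|c|c}
&s_1&s_2&\text{weights of } s_1, s_2&-K_V\\ \hline
\text{(B1)}&x_2&y_0s_1+x_0y_1&(1,0),\ (1,1)&(2,1)\\
\text{(B2)}&x_1y_0+x_0y_1&y_0s_1+x_1y_1^2&(1,1),\ (1,2)&(2,3)\\
\text{(B3)}&x_1&y_0s_1+x_0y_1^3&(1,2),\ (1,3)&(2,5)
\end{array}
\]
The last two columns show that $(\dagger)$ holds.

Each $s_i$ is linear in $x$. It vanishes on a whole fiber of $V \to \P^2$ only where its coefficient vector is zero or, in (B1), is a multiple of $(y_0^2, y_1^2, y_2^2)$. In every case this forces $y_0=y_1=0$. So $D_i$ has degree one on the fibers and contains at most one of them, and therefore it is a prime divisor.

Let $U=V \setminus (D_1 \cup D_2)$. Since $s_2 \neq 0$ implies $x \neq 0$ and $y \neq 0$, we have $U=(Y \cap \{s_1s_2 \neq 0\})/T$. The weights of $s_1$ and $s_2$ form a basis of $\Z^2$, so the action identifies $Y \cap \{s_1s_2 \neq 0\}$ with $T \times (Y \cap \{s_1=s_2=1\})$. Hence
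\[
U \cong Y \cap \{s_1=s_2=1\}.
\]
As $U$ is an affine $3$-fold, it now suffices to find three generators of its coordinate ring. In each case the equation $s_2=1$ eliminates $y_0$.

(B3): We have $x_1=1$, so $x_0, y_1, y_2$ are generators.

(B2): We have $y_0=1-x_1y_1^2$. With $u \coloneqq x_0-x_1^2y_1$, the equation $s_1=1$ reads $x_1=1-uy_1$. So $x_1$, and then $x_0$, lie in $\C[u,y_1,y_2]$.

(B1): We have $x_2=1$ and $y_0=1-x_0y_1$. Put
\[
v \coloneqq y_1(x_1+x_0^3)-2x_0^2, \qquad u \coloneqq x_1+x_0^3+2v(x_0-y_2^2).
\]
The equation of $Y$ reads $x_0+y_2^2+y_1v=0$, whence
\[
y_1u=(v+2x_0^2)-2(x_0+y_2^2)(x_0-y_2^2)=v+2y_2^4.
\]
So $v$, then $x_0$, and then $x_1$ lie in $\C[u,y_1,y_2]$.
\end{proof}

In view of Remark \ref{rem:numbers}, Propositions \ref{prop:constA} and \ref{prop:constB} prove Theorem \ref{thm:main} (2).

\section{Imprimitive Fano 3-folds with $h^{1,2}>0$}\label{sec:impri}

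From here on, $(V, D_1 \cup D_2, U)$ is a triplet with $(\dagger)$. By Proposition \ref{prop:zero}, only the case $h^{1,2}(V)>0$ is left.

\begin{prop}\label{prop:impri}
If $V$ is imprimitive and $h^{1,2}(V)>0$, then $V$ is of type \textup{(A1)}.
\end{prop}

\begin{proof}
Let $\varphi \colon V \to W$ be a blow-up along a curve $C$ as in Theorem \ref{thm:MM} (1), and let $r \in \{2,3,4\}$ be the Fano index of $W$. Write $S_i \coloneqq \varphi_*D_i \in |\cO_W(a_i)|$ with $a_i \geq 0$. We have $a_1+a_2=r$ by $(\dagger)$. Since $\varphi_* \colon \Pic V \to \Pic W$ is surjective, $a_1$ and $a_2$ are coprime by Lemma \ref{lem:key} (1). So we may assume that $(a_1,a_2)=(1,r-1)$ (cf.\ \cite[Lemma 2.1]{Nag2}).

In particular, $S_i$ is a prime divisor birational to $D_i$, and $-K_{S_i} \sim S_{3-i}|_{S_i}$ is ample. Lemma \ref{lem:genus} gives $q(S_i) \leq 1$, and Lemma \ref{lem:key} (2) gives
\begin{equation}\label{eq:impri}
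0<h^{1,2}(V)=h^{1,2}(W)+p_a(C) \leq q(S_1)+q(S_2) \leq 2.
\end{equation}
Thus $W$ is not $V_1$, $V_2$ or $V_3$, for which $h^{1,2} \geq 5$. In the remaining cases the surfaces are as follows.
\[
\begin{array}{c|c|c}
W&S_1&S_2\\ \hline
\P^3&\text{a plane}&\text{of degree $3$ in $\P^3$}\\
Q^3&\text{a quadric}&\text{of degree $4$ in $\P^4$}\\
V_d\ (d=4,5)&\text{of degree $d$ in $\P^d$}&\text{of degree $d$ in $\P^d$}
\end{array}
\]
Planes and quadrics are rational. Each of the other entries spans the indicated space and has dualizing sheaf $\cO(-1)$, so Lemma \ref{lem:cone} applies to it. By \eqref{eq:impri}, some $q(S_i)$ is positive. It follows that $W=\P^3$, that $S_2$ is a cone over a plane cubic, and that $h^{1,2}(V)=p_a(C)=1$.

Now $(-K_V)^3=64-8\deg C$, so $3 \leq \deg C \leq 5$ by Theorem \ref{thm:MM} (3). The curve $C$ lies on $S_1$ or $S_2$, for otherwise $D_1+D_2 \sim -\varphi^*K_W \not\sim -K_V$. If $C$ lies on the plane $S_1$, then $\deg C=3$. If $C$ lies on the cone $S_2$, then it is not a ruling, so the projection from the vertex $p$ maps it onto the plane cubic. Hence $\deg C-\mult_pC$ is divisible by $3$. As $C$ is smooth, $\mult_pC$ is $0$ or $1$, and so $\deg C \neq 5$.
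\end{proof}

\section{Primitive Fano 3-folds with $h^{1,2}>0$}\label{sec:pri}

We have to rule out the four classes in Theorem \ref{thm:MM} (4).

\begin{prop}\label{prop:pri}
We have $2h^{1,2}(V) \leq (-K_V)^3+2$. In particular, $V$ is not of No.\,2, 6 or 8.
\end{prop}

\begin{proof}
Put $L=-K_V$. The ample divisor $D_1+D_2$ is connected, so $\delta \coloneqq (D_1 \cdot D_2 \cdot L) \geq 1$. By adjunction, $(K_{D_i} \cdot L|_{D_i})=-\delta$. Lemma \ref{lem:genus} therefore gives $2q(D_i) \leq 2-\delta+(L^2 \cdot D_i)$. Summing over $i$ and using Lemma \ref{lem:key} (2), we obtain
\[
2h^{1,2}(V) \leq 4-2\delta+L^3 \leq L^3+2.
\]
For Nos.\,2, 6 and 8 this would say $40 \leq 8$, $18 \leq 14$ and $18 \leq 16$.
\end{proof}

\begin{prop}\label{prop:18}
$V$ is not of No.\,18.
\end{prop}

\begin{proof}
Assume the contrary. Let $\psi \colon V \to \P^1 \times \P^2$ be the double cover, and put $H_1=\psi^*\cO(1,0)$ and $H_2=\psi^*\cO(0,1)$. Then $-K_V \sim H_1+2H_2$ and $\psi_*\cO_V=\cO \oplus \cO(-1,-1)$. The latter shows that $aH_1+bH_2$ is effective only if $a, b \geq 0$, and that every member of $|H_2|$ is a pullback. By $(\dagger)$ and Theorem \ref{thm:MM} (5), the classes of $D_1$ and $D_2$ are, up to order, $(H_1, 2H_2)$ or $(H_1+H_2, H_2)$. The first pair is not a basis, so we may assume that $D_1 \sim H_1+H_2$ and $D_2 \sim H_2$.

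The divisor $-K_{D_1} \sim H_2|_{D_1}$ is nef with self-intersection $2$. Hence $q(D_1) \leq 1$ by Lemma \ref{lem:genus}.

On the other hand, $D_2=\psi^*(\P^1 \times l)$ for a line $l \subset \P^2$. Embed $\P^1 \times l$ as a quadric $\{G_1=0\} \subset \P^3$. The equation of the branch divisor restricts to a section of $\cO(2,2)$, which is given by a quadratic form $G_2$ on $\P^3$. So $D_2$ is the complete intersection $\{G_1=w^2-G_2=0\}$ of two quadrics in $\P^4$. Lemma \ref{lem:cone} with $d=4$ gives $q(D_2)=0$.

Lemma \ref{lem:key} (2) now yields $2=h^{1,2}(V) \leq 1$, which is absurd.
\end{proof}

Theorem \ref{thm:main} (1) follows from Propositions \ref{prop:zero}, \ref{prop:impri}, \ref{prop:pri} and \ref{prop:18}.

\end{document}
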